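\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\VVec}{\mathbf{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[A short proof of topological Noetherianity]{A short proof of
the topological Noetherianity of polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Draisma's theorem that descending
chains of closed subsets stabilise in every polynomial functor of finite
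degree over an infinite field. Each point of the functor determines a
prime ideal, in one fixed polynomial ring, that is invariant under
increasing maps of the indices. For such primes, finiteness follows from
Dickson's lemma and one step of polynomial division. The proof is the same
in all characteristics, and it uses no induction on the functor, no
derivatives and no representation theory.
\end{abstract}

\maketitle

\section{Introduction}

Many varieties of tensors can be defined in every dimension at once, and
one would like finitely many types of equations to describe them in all
dimensions. After results for tuples of matrices \cite{Eggermont} and for
cubic forms \cite{DES}, Draisma \cite{Draisma} proved this for closed
subsets of arbitrary polynomial functors of finite degree. His theorem has
led to a proof of Stillman's conjecture \cite{ESS}, and it underlies the
theory of $\GL$-varieties \cite{BDES,BDS}. In this paper we derive it,
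in full generality, by an argument close to the textbook proof of
Hilbert's basis theorem.

\subsection{Polynomial functors}

Throughout, $K$ is an infinite field of any characteristic, $\VVec$ denotes
the category of finite-dimensional $K$-vector spaces, and
$\NN=\{1,2,\ldots\}$. A covariant functor $P:\VVec \to \VVec$ is
{\em polynomial of degree at most $d$} if each of the maps
\[ \Hom(V,W) \to \Hom(P(V),P(W)), \quad \varphi \mapsto P(\varphi) \]
is given by polynomials of degree at most $d$. If this holds for some
$d \in \NN$, then $P$ is a polynomial functor of {\em finite degree}.

\subsection{Closed subsets}

A {\em closed subset} $X$ of $P$ consists of a Zariski-closed subset
$X(V) \subseteq P(V)$ for each $V \in \VVec$, subject to
$P(\varphi)X(V) \subseteq X(W)$ for all linear maps $\varphi:V \to W$.
These are the closed $\VVec$-subsets of \cite{Draisma}. We write
$X \supseteq Y$ if $X(V) \supseteq Y(V)$ for all $V$.

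\subsection{The main theorem}

The following is \cite[Theorem 1]{Draisma}.

\begin{theorem}[Draisma] \label{thm:Main}
Let $P$ be a polynomial functor of finite degree over an infinite field.
Then every chain $X_1 \supseteq X_2 \supseteq \cdots$ of closed subsets
of $P$ is eventually constant.
\end{theorem}

Our proof is self-contained. For the consequences of the theorem for
inverse limits, ideal invariants, twisted commutative algebras and slice
rank, see \cite[\S 1]{Draisma}.

\subsection{Related work}

The proof in \cite{Draisma} is a double induction, on the functor and on
the degree of an equation. Its main step embeds an open part of a shift of
a closed subset into a smaller functor. That step became the embedding
theorem of \cite{BDES} in characteristic zero and of \cite{BDS} in positive
characteristic. The extensions to base rings with Noetherian spectrum
\cite{BDD} and to finite fields \cite{BDR} follow the same plan, as do all
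other proofs of Theorem~\ref{thm:Main} known to us.

Our tools are older. The closest precedent is the basis theorem of
Ritt-Raudenbush for difference polynomials \cite{RR}. Ordering polynomials
by their largest variable, and eliminating that variable at the cost of
multiplying by a leading coefficient, is Ritt's method. The combination of
increasing maps with well-quasi-orders goes back to Cohen \cite{Cohen}, and
was developed by Aschenbrenner-Hillar \cite{AH} and Hillar-Sullivant
\cite{HS}. The successive choice of minimal polynomials is modelled on
Sarges's proof of Hilbert's basis theorem \cite{Sarges}, and the wording of
Proposition~\ref{prop:Primes} reflects the description of Noetherian spaces
by self-convergent subnets \cite[\S 9.7]{GL}. Lemma~\ref{lm:Span} is an
elementary instance of the known principle that a functor of degree $d$ is
controlled by its value at $K^d$ \cite{FS}, and Lemma~\ref{lm:Prime} is
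a form of the familiar irreducibility of orbit closures. What we believe to
be new is Proposition~\ref{prop:Primes} and the observation that
Theorem~\ref{thm:Main} follows from it.

\section{Proof of the main theorem}

\subsection{Overview of the proof}

Fix $d \in \NN$ such that $P$ has degree at most $d$, and set
$m:=\dim P(K^d)$. Let $S$ be the set of tuples
$s=(s_1,\ldots,s_d) \in \NN^d$ with $s_1<\cdots<s_d$. We work in the
polynomial ring
\[ A:=K[x_{c,s} \mid 1 \leq c \leq m,\ s \in S]. \]
The monoid $\Inc$ of strictly increasing maps $\pi:\NN \to \NN$ acts on $A$
by $K$-algebra homomorphisms, via
$\pi x_{c,s}:=x_{c,(\pi(s_1),\ldots,\pi(s_d))}$. We call an ideal $I$ of
$A$ {\em invariant} if
\[ f \in I \Longleftrightarrow \pi f \in I \qquad
\text{for all } f \in A \text{ and } \pi \in \Inc. \]
Both implications will be used.

In \S\ref{ssec:Order} and \S\ref{ssec:Primes} we prove a finiteness
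property of sequences of invariant prime ideals; the functor plays no role
there. In \S\ref{ssec:Points} we attach an invariant prime to each point of
$P$, and show that these primes detect membership of closed subsets. In
\S\ref{ssec:Proof} we conclude by choosing a point from each step of a
strictly decreasing chain.

\subsection{A well-founded order on polynomials} \label{ssec:Order}

Order the variables $x_{c,s}$ by the lexicographic order on the tuples
$(c,s_1,\ldots,s_d)$. This is a well-order, and $y<z$ implies
$\pi y<\pi z$ for all variables $y,z$ and all $\pi \in \Inc$.

Let $f \in A$ be non-constant, let $y$ be the largest variable in $f$, and
let $n \geq 1$ be the degree of $f$ in $y$. We write $g \prec f$ if $g$
involves no variable larger than $y$ and has degree less than $n$ in $y$;
this includes all constants $g$. If $g \prec f$ is non-constant, then its
pair $(y,n)$ is lexicographically smaller than that of $f$. Hence every
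nonempty subset of $A$ has a $\prec$-minimal element. The
{\em standard form} of $f$ is the unique expression
\[ f=a y^n+b \]
in which $a$ involves only variables smaller than $y$, and $b \prec f$.
Note that also $a \prec f$. Since $\pi \in \Inc$ preserves the order of the
variables, the standard form of $\pi f$ is $(\pi a)(\pi y)^n+\pi b$.

\begin{lemma} \label{lm:Dickson}
For any variables $y_1,y_2,\ldots$ and any $n_1,n_2,\ldots \in \NN$, there
exist $k<l$ and $\pi \in \Inc$ such that $\pi y_k=y_l$ and $n_k \leq n_l$.
\end{lemma}

\begin{proof}
After passing to a subsequence, all $y_k$ have the same first index $c$.
If $y_k=x_{c,s}$, then set
\[ v_k:=(s_1,\ s_2-s_1,\ \ldots,\ s_d-s_{d-1},\ n_k) \in \NN^{d+1}. \]
Every sequence in $\NN$ has an infinite weakly increasing subsequence.
Applying this to each coordinate in turn, we find $k<l$ with $v_k \leq v_l$
in all coordinates; this is Dickson's lemma \cite{Dickson}. So
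$n_k \leq n_l$, and writing $y_k=x_{c,s}$ and $y_l=x_{c,t}$ we have
\[ 0 \leq t_1-s_1 \leq t_2-s_2 \leq \cdots \leq t_d-s_d. \]
Put $\pi(j):=j$ for $j<s_1$, and $\pi(j):=j+t_i-s_i$ for
$s_i \leq j<s_{i+1}$, where $s_{d+1}:=\infty$. By the inequalities above
$\pi$ is strictly increasing, and $\pi(s_i)=t_i$ for all $i$.
\end{proof}

\subsection{Sequences of invariant primes} \label{ssec:Primes}

Let $\fp_1,\fp_2,\ldots$ be invariant prime ideals of $A$. We say that
$f \in A$ {\em splits} a set $J \subseteq \NN$ if $f \in \fp_j$ for
infinitely many $j \in J$, but not for all $j \in J$.

\begin{proposition} \label{prop:Primes}
There is an infinite set $J \subseteq \NN$ that no element of $A$ splits.
\end{proposition}

\begin{proof}
Suppose that every infinite set is split by some polynomial. We construct
infinite sets $\NN=J_1 \supseteq J_2 \supseteq \cdots$ as follows. Given
$J_k$, let $f_k$ be $\prec$-minimal among the polynomials that split $J_k$.
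A constant lies in all of the $\fp_j$ or in none, so $f_k$ is non-constant.
Let $f_k=a_k y_k^{n_k}+b_k$ be its standard form, and set
\[ J_{k+1}:=\{j \in J_k \mid f_k \in \fp_j \text{ and }
a_k \notin \fp_j\}. \]
This set is infinite. Indeed, otherwise there are infinitely many
$j \in J_k$ for which $\fp_j$ contains both $f_k$ and $a_k$, and hence also
$b_k$. By minimality of $f_k$, neither $a_k$ nor $b_k$ splits $J_k$, so both
lie in $\fp_j$ for all $j \in J_k$. But then so does $f_k$, although it
splits $J_k$.

By Lemma~\ref{lm:Dickson}, there are $k<l$ and $\pi \in \Inc$ with
$\pi y_k=y_l$ and $n_k \leq n_l$. Set
\begin{align*}
g&:=(\pi a_k) f_l - a_l\, y_l^{n_l-n_k} (\pi f_k)\\
&\phantom{:}=(\pi a_k) b_l - a_l\, y_l^{n_l-n_k} (\pi b_k).
\end{align*}
No variable larger than $y_l$ occurs in the second line. Moreover,
$\pi a_k$ and $a_l$ do not involve $y_l$, while $b_l$ and $\pi b_k$ have
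degrees less than $n_l$ and $n_k$ in $y_l$, respectively. Hence
$g \prec f_l$.

Now let $j \in J_l$. Since $J_l \subseteq J_{k+1}$ and $\fp_j$ is
invariant, we have $\pi f_k \in \fp_j$ and $\pi a_k \notin \fp_j$. Since
$\fp_j$ is prime, the definition of $g$ gives
\[ g \in \fp_j \Longleftrightarrow (\pi a_k) f_l \in \fp_j
\Longleftrightarrow f_l \in \fp_j. \]
So $g$ splits $J_l$, contrary to the minimality of $f_l$.
\end{proof}

\subsection{The prime ideal of a point} \label{ssec:Points}

Fix a basis $\lambda_1,\ldots,\lambda_m$ of $P(K^d)^*$. Let $V \in \VVec$,
let $q \in P(V)$, and let $\xi=(\xi_1,\xi_2,\ldots)$ be a sequence in
$V^*$. Each $s \in S$ yields a linear map
$\xi_s:=(\xi_{s_1},\ldots,\xi_{s_d}):V \to K^d$. For $f \in A$, let
$f(q,\xi) \in K$ be the result of substituting
\[ x_{c,s} \mapsto \lambda_c(P(\xi_s)q) \]
in $f$, and define
\[ \fp(q):=\{f \in A \mid f(q,\xi)=0 \text{ for all }
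\xi \in (V^*)^\NN\}. \]

\begin{example} \label{ex:Wedge}
Take $P=\bigwedge^2$ and $d=2$, so that $m=1$ and
$A=K[x_{ij} \mid i<j]$. A point $q \in P(V)$ is an alternating form on
$V^*$, and $\fp(q)$ consists of the polynomial identities satisfied by the
numbers $q(\xi_i,\xi_j)$. If $q=v \wedge w \neq 0$, then $\fp(q)$ contains
the Pfaffian $x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$. Its standard form has
$y=x_{34}$, $n=1$ and $a=x_{12}$, and no translate $\pi a$ lies in $\fp(q)$.
\hfill $\clubsuit$
\end{example}

\begin{lemma} \label{lm:Prime}
The set $\fp(q)$ is an invariant prime ideal of $A$.
\end{lemma}

\begin{proof}
As $P$ is polynomial, $f(q,\xi)$ is a polynomial function of finitely many
of the $\xi_i$. As $K$ is infinite, the functions of this kind on
$(V^*)^\NN$ form an integral domain. So $\fp(q)$, the kernel of the
homomorphism $f \mapsto f(q,\cdot)$ into this domain, is prime. For
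$\pi \in \Inc$ we have $(\pi f)(q,\xi)=f(q,\xi \circ \pi)$, where
$\xi \circ \pi:=(\xi_{\pi(1)},\xi_{\pi(2)},\ldots)$. Since $\pi$ is
injective, $\xi \circ \pi$ runs through all of $(V^*)^\NN$ when $\xi$ does.
Hence $\pi f \in \fp(q)$ if and only if $f \in \fp(q)$.
\end{proof}

Next we check that $A$ has enough variables. For $n \geq d$, let
$S_n:=\{s \in S \mid s_d \leq n\}$, and for $s \in S_n$ let
$\pr_s:K^n \to K^d$ be the projection onto the coordinates
$s_1,\ldots,s_d$.

\begin{lemma} \label{lm:Span}
For $n \geq d$, the linear forms $\lambda_c \circ P(\pr_s)$ with
$1 \leq c \leq m$ and $s \in S_n$ span $P(K^n)^*$.
\end{lemma}

\begin{proof}
Let $u \in P(K^n)$ be a common zero of these forms, so that $P(\pr_s)u=0$
for all $s \in S_n$. We must show that $u=0$. The expression
\[ \Phi(t_1,\ldots,t_n):=P(\diag(t_1,\ldots,t_n))u \]
is a polynomial of degree at most $d$ with coefficients in $P(K^n)$. If
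$t \in K^n$ is zero outside the positions $s_1,\ldots,s_d$, then $\diag(t)$
factors through $\pr_s$, so $\Phi(t)=0$. As $K$ is infinite, every monomial
in $t_{s_1},\ldots,t_{s_d}$ has coefficient zero in $\Phi$. Every monomial
of degree at most $d$ is of this form for some $s \in S_n$. Hence $\Phi=0$,
and $u=\Phi(1,\ldots,1)=0$.
\end{proof}

\begin{lemma} \label{lm:Separate}
Let $X$ be a closed subset of $P$ and let $q \in P(V) \setminus X(V)$. Then
there is an $f \in A \setminus \fp(q)$ that lies in $\fp(r)$ for all
$W \in \VVec$ and all $r \in X(W)$.
\end{lemma}

\begin{proof}
Choose $n \geq d$ and linear maps $\iota:V \to K^n$ and $\rho:K^n \to V$
with $\rho \circ \iota=1_V$. Then $P(\iota)q \notin X(K^n)$, because
$P(\rho)$ maps this point to $q$. So some polynomial function $F$ on
$P(K^n)$ vanishes on $X(K^n)$ but not at $P(\iota)q$. By
Lemma~\ref{lm:Span}, we can write $F$ as a polynomial in the forms
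$\lambda_c \circ P(\pr_s)$. Let $f \in A$ be the same polynomial in the
variables $x_{c,s}$. Since $\xi_s=\pr_s \circ (\xi_1,\ldots,\xi_n)$ for
$s \in S_n$, we have
\[ f(r,\xi)=F\bigl(P(\xi_1,\ldots,\xi_n)\,r\bigr) \qquad
\text{for all } r \in P(W) \text{ and } \xi \in (W^*)^\NN, \]
where $(\xi_1,\ldots,\xi_n)$ is read as a linear map $W \to K^n$. If
$r \in X(W)$, then the argument of $F$ lies in $X(K^n)$ for every $\xi$, so
$f \in \fp(r)$. Taking instead $r=q$ and $(\xi_1,\ldots,\xi_n)=\iota$, we
find that $f \notin \fp(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}} \label{ssec:Proof}

If the theorem fails for $P$, then there is a chain
$X_1 \supsetneq X_2 \supsetneq \cdots$ of closed subsets. For each $j$,
choose $V_j \in \VVec$ and $q_j \in X_j(V_j) \setminus X_{j+1}(V_j)$. By
Lemma~\ref{lm:Prime}, the ideals $\fp_j:=\fp(q_j)$ are invariant primes.
Let $J$ be an infinite set as in Proposition~\ref{prop:Primes}, and let $i$
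be its smallest element. For all $j>i$ we have $q_j \in X_{i+1}(V_j)$. So
Lemma~\ref{lm:Separate}, applied to $X_{i+1}$ and $q_i$, yields an
$f \in A$ with $f \notin \fp_i$ and $f \in \fp_j$ for all $j>i$. This $f$
splits $J$, a contradiction. \hfill $\square$

\subsection{Comments on the proof}

Primality is essential in Proposition~\ref{prop:Primes}. In the ring of
Example~\ref{ex:Wedge}, regard the variables as the edges of the complete
graph on $\NN$, and let $I_j$ be generated by the products of the edges
along cycles of length at most $j+2$. These ideals are invariant and
radical, and they form a strictly ascending chain; compare
\cite[Example 3.8]{HS}. Thus the monomials of $A$ are in general not
well-quasi-ordered by divisibility up to $\Inc$, which is what a Gr\"obner
basis argument would need. For prime ideals we can cancel the factor
$\pi a_k$, and so we only need to compare powers of single variables, as in
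Lemma~\ref{lm:Dickson}.

The proof in \cite{Draisma} inverts one polynomial, a directional derivative
of an equation, and shifts the functor so that this polynomial becomes
invariant. The shift enlarges the parts of lower degree, which calls for an
induction over all polynomial functors. Solving for the top-degree
coordinates uses irreducible subfunctors and a lemma of Friedlander-Suslin.
In positive characteristic it also uses Hasse derivatives and Frobenius maps
over the algebraic closure. Our proof avoids these steps because it may
cancel {\em any} translate of a leading coefficient: if $a(q,\xi)$ is
nonzero for general $\xi$, then so is $(\pi a)(q,\xi)$. On the other hand,
the longer route gives structural information about closed subsets, such as
the embedding and shift theorems of \cite{BDES,BDS}, which we do not recover.

\subsection{An open problem}

We used that $K$ is infinite only in Lemmas~\ref{lm:Prime}
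and~\ref{lm:Span}. Over a finite field, the polynomial functions on
$(V^*)^\NN$ have zero divisors when $V \neq 0$, and $\fp(q)$ need not be
prime. Nevertheless, the analogue of Theorem~\ref{thm:Main} holds for the
sets of $K$-points \cite{BDR}.

\begin{question}
Is there a variant of Proposition~\ref{prop:Primes} that gives an equally
short proof of the Noetherianity theorem over finite fields in \cite{BDR}?
\end{question}

\end{document}
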